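# The sharp size of the perturbation in Menshov's theorem with almost integer frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozma and Olevskiĭ constructed frequencies $\lambda(n)=n+o(1)$ such that every measurable function on $\mathbb R$ is the sum of an almost everywhere convergent series $\sum c_ne^{i\lambda(n)x}$. We determine how small the perturbations can be. For a non-increasing sequence $w$, one can have $|\lambda(n)-n|\le w(|n|)$ if and only if $w$ belongs to no space $\ell^p$, $p<\infty$. For representation on an interval of length $2\pi(k+1)$, the exact condition is $\sum w(n)^{2k}=\infty$. We obtain the exact criterion on every measurable set, jointly with an arbitrary monotone bound on the coefficients. The frequencies are given by an explicit formula.

## 1. Introduction

Let $E\subset\mathbb R$ be a measurable set of positive measure. A real sequence $\{\lambda(n)\}_{n\in\mathbb Z}$ is a *Menshov spectrum for $E$* if every measurable $f:E\to\mathbb C$ has an expansion
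$$
f(x)=\lim_{N\to\infty}\sum_{|n|\le N}c_ne^{i\lambda(n)x}\tag{1}
$$
valid for almost every $x\in E$. Menshov's classical theorem says that $\mathbb Z$ is such a spectrum for $[0,2\pi]$; see the survey [TO].

### Previous results

* Kozma and Olevskiĭ [KO1] constructed a Menshov spectrum for $\mathbb R$ with $\lambda(n)=n+o(1)$. The perturbations can be obtained from any given sequence $0\ne\rho(j)\to0$ by rearrangement with finite repetitions. No rate of decay is given.
* In [KO3] they showed that independent perturbations, uniform on $[-\frac12,\frac12]$, almost surely give a Menshov spectrum for $\mathbb R$. They noted that this persists if the intervals shrink "slowly enough", again without a rate.
* In the other direction, no sequence $n+O(|n|^{-\beta})$ with $\beta>0$ is a Menshov spectrum for $\mathbb R$ ([KO1, final remark], [KO3, §4.1]).

To my knowledge these are the best results to date. The same gap between an unspecified $o(1)$ and power decay appears in the recent work of Lev and Tselishchev on Schauder frames of translates [LT, §4.2]. We close the gap for Menshov spectra.

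### New results

Throughout, $a(n)$ and $w(n)$, $n\ge1$, are positive non-increasing sequences, with $w\le1$ and $w(n)\to0$. Define the *multiplicity* of $E$ by
$$
\mu(E)=\operatorname*{ess\,sup}_{x}\ \#\{j\in\mathbb Z:x+2\pi j\in E\}\in\{1,2,\dots,\infty\}.
$$

For an integer $n\ge1$, let

* $m(n)$ be the number of binary digits of $n$, so that $2^{m(n)-1}\le n<2^{m(n)}$;
* $q(n)$ be the number of leading ones in the binary expansion of $n$;
* $\ell(n)$ be the least prime not dividing $n$;
* $p(n)=\ell\big(\lfloor n/q(n)+\frac12\rfloor\big)$.

Let $\Lambda_w$ be the increasing sequence
$$
\lambda(0)=0,\qquad \lambda(\pm n)=\pm\Big(n+\frac{w(2^{m(n)})}{p(n)}\Big)\quad(n\ge1).\tag{2}
$$
It depends only on $w$, and $|\lambda(n)-n|\le w(|n|)$ for $n\neq0$.

**Theorem 1.** *The following are equivalent.*

(i) *For every integer $k$ with $0\le k<\mu(E)$,*
$$
\sum_{n\ge1}a(n)^2w(n)^{2k}=\infty .\tag{3}
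$$

(ii) *There is a real sequence $\lambda(n)=n+O(w(|n|))$ such that every measurable $f$ on $E$ has an expansion (1) with $c_n=O(a(|n|))$, converging in measure on bounded subsets of $E$.*

(iii) *With the frequencies $\Lambda_w$, every measurable $f$ on $E$ has an expansion (1) with $c_0=0$ and $|c_n|\le a(|n|)$, in which the series over $n>0$ and over $n<0$ each converge almost everywhere on $E$.*

Without restrictions on the coefficients, we obtain the following.

**Corollary 2.** *A Menshov spectrum for $E$ with $\lambda(n)=n+O(w(|n|))$ exists if and only if $\sum w(n)^{2k}=\infty$ for all integers $0\le k<\mu(E)$. In that case $\Lambda_w$ is one. In particular:*

(a) *For $E=\mathbb R$, such a spectrum exists if and only if there is no $\beta>0$ with $w(n)=O(n^{-\beta})$.*

(b) *For $\beta>0$, an interval of length $L$ has a Menshov spectrum $n+O(|n|^{-\beta})$ if and only if*
$$
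L\le2\pi\Big(1+\Big\lfloor\frac1{2\beta}\Big\rfloor\Big).
$$

For example, perturbations of size $n^{-1/\log\log n}$ suffice on the whole line. If one also requires $|c_n|\le|n|^{-1/2}$ there, Theorem 1 shows that perturbations of size $1/\log\log n$ suffice, while those of size $(\log n)^{-\beta}$ do not.

We also strengthen the second assertion of [KO1].

**Theorem 3.** *Let $\rho(j)$, $j\geq1$, be nonzero real numbers tending to $0$.*

(a) *If $\sum a(n)^2=\infty$, there is a Menshov spectrum for $\mathbb R$ whose perturbations are obtained from $\rho$ by rearrangement with finite repetitions, and for which one can always take $|c_n|\le a(|n|)$.*

(b) *If $\inf_j|\rho(j+1)/\rho(j)|>0$ and (3) holds for all $k$, there is a Menshov spectrum for $\mathbb R$ whose perturbations are terms of $\rho$ and satisfy $|\lambda(n)-n|\le w(|n|)$, and for which one can always take $|c_n|\le a(|n|)$.*

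In [KO1] partial sums are taken over $|\lambda(n)|<\eta$. Our results hold for that convention too. It implies (1), by taking $\eta=N+\frac12$, and the two halves of every series we construct converge separately.

### Method and tools

The general scheme comes from [KO1, KO2], following Menshov and Körner [Kö]. One multiplies an approximant by a polynomial that has small coefficients and is close to $1$ in measure, and then iterates. Giving different constant shifts to different sets of integers goes back to Landau [La]. Our necessity proof is an $L^2$ refinement of the finite difference argument in [KO3].

To reach the exact condition (3), the construction may lose only constant factors. We replace the qualitative completeness theorem used in [KO1] by divided differences and arithmetic cut-off functions. We also allow the spectral blocks of the product to overlap, so that their spacing stays fixed as the perturbations shrink. Finally, we use an approximation of $1$ with optimal coefficients (Lemma 6).

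Lemma 6 is a statement of Ivashev-Musatov type [IM]. Coefficient bounds of this kind are a classical subject in the periodic setting (see [TO, Kö]), and I claim no novelty for that phenomenon. We prove the version we need by a stopped random walk.

We use two deep published results, in which $K_0$ and $K_1$ are absolute constants.

**Spencer's theorem** [Sp]. For every real $n\times n$ matrix $(a_{rl})$ with $|a_{rl}|\le1$, there are signs $\epsilon_l=\pm1$ such that $|\sum_l a_{rl}\epsilon_l|\le K_0\sqrt n$ for all $r$.

**The Carleson–Hunt inequality** [Ca, Hu]. For a trigonometric polynomial $U$ on $\mathbb T=\mathbb R/2\pi\mathbb Z$ with Fourier partial sums $S_NU$, the function $U^*=\sup_N|S_NU|$ satisfies $\|U^*\|_2\le K_1\|U\|_2$.

Integrals, norms and convolutions on $\mathbb T$ refer to normalized Lebesgue measure, denoted $\operatorname{mes}$. Trigonometric polynomials have integer frequencies, and $\operatorname{spec}U$ is the support of $\widehat U$.

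## 2. Necessity

**Proof of (ii)⇒(i) in Theorem 1.** Suppose the series (3) converges for some $k<\mu(E)$. There are distinct integers $j_0,\dots,j_k$ and a set $F\subset[0,2\pi)$ of positive measure such that $F+2\pi j_l\subset E$ for all $l$.

Put $\beta_l=\prod_{l'\ne l}(j_l-j_{l'})^{-1}$. These divided difference weights satisfy $\sum_l\beta_lj_l^s=0$ for $0\le s<k$. Hence
$$
\varphi(\alpha):=\sum_{l=0}^k\beta_le^{2\pi ij_l\alpha}=O(|\alpha|^k)\qquad(\alpha\to0).
$$
Write $\alpha_n=\lambda(n)-n$. An expansion of $f$ as in (ii) gives
$$
\sum_{l=0}^k\beta_lf(x+2\pi j_l)=\lim_{N\to\infty}\sum_{|n|\le N}c_n\varphi(\alpha_n)e^{i\lambda(n)x}\tag{4}
$$
in measure on $F$. By assumption, $\{c_n\varphi(\alpha_n)\}\in\ell^2$.

Expanding $e^{i\alpha_nx}$ in its Taylor series and using Parseval's identity, we get, for all finite sums,
$$
\Big\|\sum z_ne^{i\lambda(n)x}\Big\|_{L^2(0,2\pi)}\le\sqrt{2\pi}\,e^{2\pi\sup|\alpha_n|}\Big(\sum|z_n|^2\Big)^{1/2}.
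$$
So the left side of (4) belongs to $L^2(F)$. This is false if $f$ vanishes outside $F+2\pi j_0$ and is not square integrable. ∎

For Corollary 2 we also need the usual Cantor–Lebesgue argument.

**Lemma 4.** *If $\lambda(n)=n+o(1)$ and (1) converges in measure on a bounded set $F$ of positive measure, then $c_n\to0$.*

*Proof.* The functions $u_n=c_ne^{i\lambda(n)x}+c_{-n}e^{i\lambda(-n)x}$ tend to $0$ in measure on $F$. Suppose $r_n=(|c_n|^2+|c_{-n}|^2)^{1/2}$ is bounded away from $0$ along a subsequence. Since $|u_n/r_n|\le\sqrt2$, we have $\int_F|u_n/r_n|^2dx\to0$ along it. But by the Riemann–Lebesgue lemma these integrals tend to the measure of $F$, a contradiction. ∎

## 3. Three lemmas on the circle

Let $F_L$ be the Fejér kernel of degree $L\ge1$.

**Lemma 5.** *Divide $\mathbb T$ into the $N$ arcs $[2\pi l/N,2\pi(l+1)/N)$, and let $\Omega$ be a union of some of them. There is a function $g$, equal to a constant $\pm1$ on each arc of $\Omega$ and to $0$ elsewhere, such that*
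$$
\|\widehat g\|_\infty\le 2K_0/\sqrt N,\qquad \|g*F_L-g\|_2^2\le17\sqrt{N/L}\quad\text{for all }L\ge1 .
$$

*Proof.* Consider the matrix with the $2N$ rows $\cos(2\pi rl/N)$ and $\sin(2\pi rl/N)$, $0\le r<N$, whose columns are indexed by the arcs $l$ of $\Omega$. Add zero columns to make it square. Spencer's theorem gives signs with
$$
\Big|\sum_l\epsilon_le^{-2\pi irl/N}\Big|\le2K_0\sqrt N\qquad(r\in\mathbb Z).
$$
Use these signs as the values of $g$. Then $\widehat g(r)$ is this sum times a factor of modulus at most $1/N$, which proves the first bound.

By Jensen's inequality,
$$
\|g*F_L-g\|_2^2\le\frac1{2\pi}\int_{-\pi}^{\pi}F_L(y)\,\|g(\cdot-y)-g\|_2^2\,dy .
$$
Here $\|g(\cdot-y)-g\|_2^2\le4\min(1,N|y|)$ and $F_L(y)\le\pi^2/(Ly^2)$. Splitting the integral at $|y|=(NL)^{-1/2}$ gives the bound $(4+4\pi)\sqrt{N/L}$. ∎

**Lemma 6.** *Let $0<u<v<2u$, and let $b_m>0$ satisfy $\sum_m2^mb_m^2=\infty$. Given $0<\delta,\varepsilon\le\frac12$ and $m_0$, there are trigonometric polynomials $P_m$, $m\ge m_0$, all but finitely many equal to zero, with*
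$$
\operatorname{spec}P_m\subset[u2^m,v2^m],\qquad\|\widehat P_m\|_\infty\le b_m,
$$
*whose sum $P$ satisfies*
$$
\|P\|_2\le3/\delta,\qquad\operatorname{mes}\{|\operatorname{Re}P-1|>\varepsilon\}\le4\delta .
$$

*Proof.* We imitate a random walk that stops on leaving $[-A,1]$, where $A=1/\delta$.

*Parameters.* Put
$$
V=40\delta^{-3},\qquad\theta=\frac{\delta\varepsilon^2}{8(V+1)},
$$
$$
h_m=\lfloor(u+v)2^{m-1}\rfloor,\qquad L_m=\lfloor(v-u)2^m/3\rfloor,\qquad N_m=\lceil\gamma2^m\rceil .
$$
Choose $\gamma>0$ small and then increase $m_0$, so that for $m\ge m_0$,
$$
17\sqrt{N_m/L_m}\le\theta,\qquad[h_m-L_m,h_m+L_m]\subset[u2^m,v2^m].
$$
Choose a positive integer $D$ with
$$
\frac{2\pi v}{\gamma(2^D-1)}\le1,\qquad\frac4{2^D-1}\le\theta .\tag{5}
$$

The numbers $\sigma(m)=\min\{\varepsilon/4,\ b_m\sqrt{N_m}/(2K_0)\}$ satisfy $\sum\sigma(m)^2=\infty$. Hence this series diverges along some progression $m_j=m_1+(j-1)D$ with $m_1\ge m_0$. Write $\sigma_j=\sigma(m_j)$, and choose $J$ so that
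$$
V\le\sum_{j=1}^J\sigma_j^2\le V+1 .
$$

*Construction.* Let $X_0=0$. Given the real polynomial $X_{j-1}$, where $1\le j\le J$, divide $\mathbb T$ into $N_{m_j}$ arcs as in Lemma 5. Let $\Omega_j$ be the union of those arcs containing a point at which $-A\le X_{j-1}\le1$. Let $g_j$ be the function given by Lemma 5 for $\Omega_j$, and put
$$
W_j=\sigma_je^{ih_{m_j}x}\,(g_j*F_{L_{m_j}}),\qquad Y_j=\operatorname{Re}W_j,\qquad X_j=X_{j-1}+Y_j .
$$
Then
$$
\operatorname{spec}W_j\subset[u2^{m_j},v2^{m_j}],\qquad\|\widehat W_j\|_\infty\le b_{m_j},\qquad|W_j|\le\sigma_j\le\varepsilon/4.
$$
These spectra are positive and pairwise disjoint. Bernstein's inequality gives
$$
\|X_{j-1}'\|_\infty\le v2^{m_j}\sum_{l<j}2^{-D(j-l)}\sigma_l .\tag{6}
$$
By (5) and (6), $X_{j-1}$ varies by at most $\varepsilon/4$ on each arc of the $j$th partition. Therefore, on $\Omega_j$, both $X_{j-1}$ and $X_j$ take values in
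$$
\Gamma=[-A-\varepsilon/2,\ 1+\varepsilon/2].
$$

*The walk stays near $\Gamma$.* Let $\Psi(y)=\operatorname{dist}(y,\Gamma)^2$. Its derivative is $2$-Lipschitz, and $\Psi=\Psi'=0$ on $\Gamma$. Thus, pointwise,
$$
\Psi(X_j)\le\Psi(X_{j-1})+\Psi'(X_{j-1})Y_j+Y_j^2\,\mathbf 1_{\mathbb T\setminus\Omega_j}.
$$
Since $g_j=0$ off $\Omega_j$, Lemma 5 shows that the last term has integral at most $\theta\sigma_j^2$.

For the middle term, integrate by parts. The mean-zero primitive of $Y_j$ has $L^2$ norm at most $\sigma_j/(u2^{m_j})$, and $\Psi'(X_{j-1})$ has Lipschitz constant at most $2\|X'_{j-1}\|_\infty$. By (6) and $v<2u$,
$$
\Big|\int\Psi'(X_{j-1})Y_j\Big|\le4\sum_{l<j}2^{-D(j-l)}\sigma_l\sigma_j .
$$
By Cauchy–Schwarz, the sum of the right sides over $j\le J$ is at most $4(V+1)/(2^D-1)\le\theta(V+1)$. Consequently, for all $j\le J$,
$$
\int\Psi(X_j)\le2\theta(V+1)=\frac{\delta\varepsilon^2}4,\qquad\text{and hence}\qquad\|X_j\|_2\le A+\varepsilon\le\frac2\delta .\tag{7}
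$$

*The walk stops on most of the circle.* Suppose $\operatorname{mes}\Omega_j\ge\delta$ for all $j\le J$. Then $\|W_j\|_2\ge\sigma_j(\sqrt\delta-\sqrt\theta)\ge\sigma_j\sqrt\delta/2$. By orthogonality,
$$
\|X_J\|_2^2=\frac12\sum_{j\le J}\|W_j\|_2^2\ge\frac{\delta V}8=\frac5{\delta^2},
$$
contradicting (7). So we can fix $j\le J$ with $\operatorname{mes}\Omega_j<\delta$.

Put $P_{m_l}=W_l$ for $1\le l<j$, and $P_m=0$ otherwise. Then $X:=\operatorname{Re}P=X_{j-1}$, and $\|P\|_2=\sqrt2\|X\|_2\le3/\delta$. By the choice of $j$ and by (7),
$$
\operatorname{mes}\{-A\le X\le1\}<\delta,\qquad\operatorname{mes}\{X>1+\varepsilon\}\le\delta .
$$
Since $\int X=0$, (7) also gives
$$
\int\max(-X,0)=\int\max(X,0)\le1+\varepsilon\le2.
$$
Hence $\operatorname{mes}\{X<-A\}\le2\delta$. So $1<X\le1+\varepsilon$ outside a set of measure at most $4\delta$. ∎

**Lemma 7.** *For each odd prime $p$ there is $R_p\in C^\infty(\mathbb T)$ such that $\operatorname{mes}\{R_p\ne1\}\le2/p$, and every $s\in\operatorname{spec}R_p$ is divisible by all primes less than $p$ but not by $p$.*

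*Proof.* Take $\psi\in C^\infty(\mathbb T)$ with mean $1$ and support in $[0,2\pi/p]$, and let $\chi=\psi*(p\mathbf 1_{[0,2\pi/p]})$. Then $\chi$ is supported in $[0,4\pi/p]$, $\widehat\chi(0)=1$, and $\widehat\chi$ vanishes at the nonzero multiples of $p$. So the spectrum of $1-\chi$ contains no multiple of $p$. Put $R_p(x)=1-\chi(\Pi x)$, where $\Pi$ is the product of the primes less than $p$. ∎

## 4. The approximation step

We use a setting that covers Theorems 1 and 3 together. For $m\ge1$ and odd primes $p$, let $t(m,p)\in[-\frac12,\frac12]$. Assume that these numbers are distinct for each fixed $m$, and that
$$
\tau_m:=\sup_p|t(m,p)|\to0 .
$$
Fix a sign $\varsigma=\pm1$. Suppose that for every $n\ge1$ with $p(n)>2$,
$$
\lambda(n)=n+t(m(n),p(n)),\qquad\lambda(-n)=-n+\varsigma\,t(m(n),p(n)).\tag{8}
$$
The remaining frequencies will not be used.

We say that *condition $(\mathrm H_k)$* holds if, for all odd primes $p_0<\dots<p_k$,
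$$
\sum_m2^ma(2^m)^2d_m^{2k}=\infty,\qquad\text{where }d_m=\min_{l\ne l'}|t(m,p_l)-t(m,p_{l'})| .
$$
For $k=0$ we set $d_m=1$. In all cases $0<d_m\le1$.

For a finite sum $H=\sum_{n\ne0}c_ne^{i\lambda(n)x}$, put
$$
H^*(x)=\sup_N\max\Big\{\Big|\sum_{n=1}^Nc_ne^{i\lambda(n)x}\Big|,\ \Big|\sum_{n=1}^Nc_{-n}e^{i\lambda(-n)x}\Big|\Big\}.
$$

**Proposition 8.** *Assume $(\mathrm H_k)$. Let $q,M,n_0$ be positive integers, let $I=[-\pi M,\pi M]$, and let $0<\delta,\varepsilon\le\frac12$. Let*
$$
G(x)=\sum_{j=0}^kx^jT_j(x),
$$
*where the $T_j$ are trigonometric polynomials of degree less than $q/2$. Then there is a finite sum $H=\sum c_ne^{i\lambda(n)x}$ such that:*

1. *$|c_n|\le a(|n|)$, and only indices with $|n|>n_0$, $q(|n|)=q$ and $p(|n|)>2$ occur.*
2. *On $I$, outside a set of Lebesgue measure at most $K\delta|I|$, where $K$ is an absolute constant,*
$$
|H-G|\le\varepsilon,\qquad H^*\le\delta^{-2}|G|+\varepsilon .
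$$

*Proof.* In this proof $I$ carries normalized Lebesgue measure. For $2\pi$-periodic sets and functions, measures and norms on $I$ then agree with those on $\mathbb T$. They are also unchanged by the substitution $x\mapsto Bx$ for a positive integer $B$.

Fix primes $p_0<\dots<p_k$, all greater than $2(k+1)/\delta$, and let $d_m$ be as in $(\mathrm H_k)$. Put
$$
\kappa=2^{-q-3},\qquad B=q\prod_{p\le p_k,\ p\text{ prime}}p .
$$
A small $\eta>0$ and a large $m_0$ will be chosen below; we require $m_0>q$ and $2^{m_0-1}>n_0$ from the start. Constants $C$ may depend on $G,k,q,M,\delta,a(1)$ and the chosen primes. They do not depend on $m,N,\eta$ or $m_0$.

**Step 1: replace powers of $x$ by divided differences.** For a given $m$, write $t_l=t(m,p_l)$. For $0\le j\le k$, define
$$
e_{j,m}(x)=\frac{j!}{i^j}\sum_{l=0}^j\frac{e^{it_lx}}{\prod_{0\le l'\le j,\ l'\ne l}(t_l-t_{l'})}.
$$
The divided difference of $y^r$ at $t_0,\dots,t_j$ vanishes for $r<j$. For $r=j+s$, the mean value theorem for divided differences shows that it equals $\binom{j+s}j\xi^s$ for some $\xi$ with $|\xi|\le\tau_m$. Expanding the exponentials therefore gives
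$$
e_{j,m}(x)=x^j\Big(1+\sum_{s\ge1}\gamma_{j,s,m}\frac{(ix)^s}{s!}\Big),\qquad|\gamma_{j,s,m}|\le\tau_m^s,\tag{9}
$$
where the $\gamma_{j,s,m}$ do not depend on $x$. Set
$$
G_m(x)=\sum_{j=0}^ke_{j,m}(x)T_j(x)=\sum_{l=0}^kV_{l,m}(x)e^{it(m,p_l)x}.
$$
Each $V_{l,m}$ is a trigonometric polynomial of degree less than $q/2$, and $\|\widehat V_{l,m}\|_1\le Cd_m^{-k}$.

**Step 2: move the different shifts to different residue classes.** Write
$$
V_{l,m}(x)R_{p_l}(qx)=\sum_{\nu\in\mathbb Z}\omega_{l,m}(\nu)e^{i\nu x}.
$$
Since the $R_{p_l}$ are fixed smooth functions,
$$
\sum_{l,\nu}(1+\nu^2)|\omega_{l,m}(\nu)|\le Cd_m^{-k}.\tag{10}
$$
Define
$$
Q_m(x)=\sum_{l=0}^k\ \sum_{|\nu|\le\kappa2^m}\omega_{l,m}(\nu)e^{i(\nu+t(m,p_l))x}.
$$
Let $Z_1\subset I$ be the set where $R_{p_l}(qx)\ne1$ for some $l$. It does not depend on $m$, and its measure is at most $\sum_l2/p_l\le\delta$. Outside $Z_1$ the untruncated sum equals $G_m$. So (10) gives
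$$
|Q_m-G_m|\le C4^{-m}d_m^{-k}\qquad\text{on }I\setminus Z_1.\tag{11}
$$

**Step 3: multiply by an approximation of $1$.** By $(\mathrm H_k)$, we may apply Lemma 6 with
$$
u=\frac{1-7\kappa}B,\qquad v=\frac{1-6\kappa}B,\qquad b_m=\eta\,a(2^m)d_m^k,
$$
and with $\varepsilon'=\varepsilon/(2+2\sup_I|G|)$ in place of $\varepsilon$. Put
$$
U_m(x)=P_m(Bx),\qquad U=\sum_{m\ge m_0}U_m,\qquad H^+=\sum_{m\ge m_0}U_mQ_m .
$$
The $U_m$ have disjoint spectra, and $\|U\|_2\le3/\delta$.

We check that $H^+$ uses only permitted frequencies. Each nonzero term in the expanded product $U_mQ_m$ has frequency $n+t(m,p_l)$, where
$$
n=Bs'+r+qs,\qquad s'\in\operatorname{spec}P_m,\quad|r|<q/2,\quad s\in\operatorname{spec}R_{p_l},\quad|r+qs|\le\kappa2^m .
$$
Thus $(1-8\kappa)2^m\le n\le(1-5\kappa)2^m$, and so
$$
(1-2^{-q})2^m\le n<(1-2^{-q-1})2^m .
$$
This says that $m(n)=m$ and $q(n)=q$. Moreover,
$$
\lfloor n/q+\tfrac12\rfloor=s+(B/q)s' ,
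$$
and this integer is congruent to $s$ modulo every prime up to $p_k$. By Lemma 7, $p(n)=p_l$. Hence the frequency is exactly $\lambda(n)$.

By (10), the total coefficient of $e^{i\lambda(n)x}$ in $H^+$ has modulus at most
$$
Cd_m^{-k}b_m=C\eta\,a(2^m)\le C\eta\,a(n).
$$
So $H^+$ satisfies assertion 1 when $\eta$ is small.

**Step 4: estimate the partial sums.** Let $S_N$ retain the terms with index $n\le N$, both in sums of $e^{i\lambda(n)x}$ and in sums of $e^{inx}$. We claim that, for suitable $\eta$ and $m_0$,
$$
\sup_N|S_NH^+-G\,S_NU|\le\varepsilon/2\tag{12}
$$
outside a subset of $I$ of measure at most $2\delta$. Write $S_NH^+-G\,S_NU=\Sigma_1+\Sigma_2+\Sigma_3$, where
$$
\Sigma_1=\sum_m\big(S_N(U_mQ_m)-Q_mS_NU_m\big),
$$
$$
\Sigma_2=\sum_m(Q_m-G_m)S_NU_m,\qquad\Sigma_3=\sum_m(G_m-G)S_NU_m .
$$

All indices of $U_m$ and of $U_mQ_m$ lie in $[2^{m-1},2^m)$. So only $m=m(N)$ can contribute to $\Sigma_1$, and its contribution is
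$$
\sum_l\sum_{|\nu|\le\kappa2^m}\omega_{l,m}(\nu)e^{i(\nu+t(m,p_l))x}\,(S_{N-\nu}U_m-S_NU_m).
$$
Since $|S_{N-\nu}U_m-S_NU_m|\le|\nu|b_m$, (10) gives $|\Sigma_1|\le C\eta$ everywhere.

Next, $|S_NU_m|\le2^mb_m$. By (11),
$$
|\Sigma_2|\le C\eta\sum_m2^{-m}\le C\eta\qquad\text{on }I\setminus Z_1.
$$
Fix $\eta$ so small that assertion 1 holds for $H^+$ and that $|\Sigma_1|+|\Sigma_2|\le\varepsilon/4$ on $I\setminus Z_1$.

Finally, by (9),
$$
\Sigma_3=\sum_{j=0}^kx^jT_j(x)\sum_{s\ge1}\frac{(ix)^s}{s!}\,S_N\Big(\sum_m\gamma_{j,s,m}U_m\Big).
$$
Let $\tau=\sup_{m\ge m_0}\tau_m$. By orthogonality, $\|\sum_m\gamma_{j,s,m}U_m\|_2\le3\tau^s/\delta$. The Carleson–Hunt inequality gives
$$
\Big\|\sup_N|\Sigma_3|\Big\|_{L^2(I)}\le C(e^{\pi M\tau}-1).
$$
Choose $m_0$ so large that the right side is at most $\varepsilon\sqrt\delta/4$. Then $\sup_N|\Sigma_3|\le\varepsilon/4$ outside a set of measure at most $\delta$. This proves (12).

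**Step 5: add the negative frequencies.** Carry out Steps 1–4 also for $\overline G$ and the array $-\varsigma\,t(m,p)$. The numbers $d_m$ and $\tau_m$ are unchanged. We may therefore choose $\eta$ and $m_0$ to suit both constructions and use the *same* polynomials $U_m$.

Let $H^-$ be the complex conjugate of the resulting sum. By (8) its frequencies are of the form $\lambda(-n)$, $n>0$. Outside a set of measure at most $2\delta$, its partial sums are within $\varepsilon/2$ of $G\,\overline{S_NU}$, for all $N$.

Put $H=(H^++H^-)/2$. Assertion 1 holds. Outside a set of measure at most $4\delta$,
$$
|H-G\operatorname{Re}U|\le\varepsilon/2,\qquad H^*\le|G|\,U^*+\varepsilon .
$$
By Lemma 6, $|\operatorname{Re}U-1|\le\varepsilon'$ outside a set of measure at most $4\delta$. By the Carleson–Hunt and Chebyshev inequalities, $U^*\le\delta^{-2}$ outside a set of measure at most $9K_1^2\delta^2$. Assertion 2 follows with $K=8+9K_1^2$. ∎

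## 5. From approximation to representation

**Lemma 9.** *Let $E'$ be a bounded measurable set such that almost every coset $x+2\pi\mathbb Z$ meets $E'$ in at most $k+1$ points. Then every measurable $f:E'\to\mathbb C$ is a limit in measure of functions $\sum_{j=0}^kx^jT_j(x)$, where the $T_j$ are trigonometric polynomials.*

*Proof.* Partition $[0,2\pi)$ into finitely many measurable sets on each of which $\{l\in\mathbb Z:x+2\pi l\in E'\}$ is constant. On each part, apply Lagrange interpolation at the corresponding points $x+2\pi l$. This gives measurable functions $u_0,\dots,u_k$ on $[0,2\pi)$ such that, for almost every $x$,
$$
f(y)=\sum_{j=0}^ku_j(x)y^j\qquad\text{for all }y\in E'\cap(x+2\pi\mathbb Z).
$$
Extend the $u_j$ periodically. Then $f(y)=\sum_jy^ju_j(y)$ almost everywhere on $E'$. It remains to approximate each $u_j$ in measure by trigonometric polynomials. ∎

**Proposition 10.** *In the setting (8), assume $(\mathrm H_k)$ for all integers $0\le k<\mu(E)$. Then every measurable $f$ on $E$ has an expansion (1) with $|c_n|\le a(|n|)$, using only indices $n\ne0$ with $p(|n|)>2$. Each half of the series converges almost everywhere on $E$.*

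*Proof.* For $r\geq1$, let $I_r=[-\pi r,\pi r]$ and $k_r=\min(\mu(E),r)-1$. We construct finite sums $H_r$ inductively. Put $f_r=f-\sum_{s<r}H_s$.

By Lemma 9 there is a function $G^{(r)}=\sum_{j\le k_r}x^jT_j(x)$ such that
$$
|f_r-G^{(r)}|\le8^{-r}\tag{13}
$$
on $E\cap I_r$, outside a set of measure at most $8^{-r}$. Apply Proposition 8 to $G^{(r)}$ on $I_r$, with $\delta=2^{-r}$ and $\varepsilon=8^{-r}$. Take $q$ greater than twice the degrees of the $T_j$, and $n_0$ greater than the moduli of all indices used so far. We obtain $H_r$ with
$$
|H_r-G^{(r)}|\le8^{-r},\qquad H_r^*\le4^r|G^{(r)}|+8^{-r}\tag{14}
$$
on $I_r$, outside a set of measure at most $2\pi Kr2^{-r}$.

By the Borel–Cantelli lemma, for almost every $x\in E$ both (13) and (14) hold for all large $r$. At such a point, for all large $r$, we get successively
$$
|f_{r+1}|\le2\cdot8^{-r},\qquad|G^{(r)}|\le|f_r|+8^{-r}\le17\cdot8^{-r},\qquad H_r^*\le18\cdot2^{-r}.
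$$

The $H_r$ occupy successive disjoint ranges of $|n|$, so together they form one series with $|c_n|\le a(|n|)$. Since $\sum_rH_r^*(x)<\infty$, both halves of this series converge at $x$. Since $f_r(x)\to0$, their sum is $f(x)$. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** The implication (iii)⇒(ii) is immediate, and (ii)⇒(i) was proved in Section 2.

Assume (i). The sequence $\Lambda_w$ has the form (8) with $t(m,p)=w(2^m)/p$ and $\varsigma=-1$. For fixed primes $p_0<\dots<p_k$, the number $d_m^{2k}$ is a fixed positive multiple of $w(2^m)^{2k}$. The terms of (3) are non-increasing, so Cauchy's condensation test turns (3) into $(\mathrm H_k)$. Proposition 10 gives (iii). ∎

**Proof of Corollary 2.** By Lemma 4, the coefficients of any expansion (1) are bounded. The first assertion is therefore Theorem 1 with $a\equiv1$.

For (a), note that $\mu(\mathbb R)=\infty$. If $\sum w(n)^{2k}<\infty$ for some $k\ge1$, monotonicity gives $w(n)=O(n^{-1/(2k)})$. Conversely, power decay makes this series converge for large $k$.

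For (b), an interval of length $L$ has multiplicity $\lceil L/2\pi\rceil$, and $\sum n^{-2k\beta}$ diverges exactly when $k\le1/(2\beta)$. ∎

**Proof of Theorem 3.** In both parts we take $\varsigma=1$ and apply Proposition 10 with $E=\mathbb R$.

(a) Choose a subsequence $r_1,r_2,\dots$ of $\rho$ with distinct values in $[-\frac12,\frac12]$, and put
$$
\Delta_J=\min_{1\le j<j'\le2J}|r_j-r_{j'}|\in(0,1].
$$
Since $\sum2^ma(2^m)^2=\infty$, there are integers $1=M_1<M_2<\cdots$ with
$$
\Delta_J^{2J}\sum_{M_J\le m<M_{J+1}}2^ma(2^m)^2\ge1 .
$$
Set $t(m,p)=r_{J+p}$ for $M_J\le m<M_{J+1}$. Then $\tau_m\to0$. Given $p_0<\dots<p_k$, we have $d_m^{2k}\ge\Delta_J^{2J}$ on the $J$th block whenever $J\ge\max(k,p_k)$. So $(\mathrm H_k)$ holds for every $k$.

Each $r_j$ is used only finitely often in (8). Infinitely many indices are not covered by (8), among them all odd $n>0$ with $q(n)=1$. On the uncovered indices, let $\lambda(n)-n$ run once through the whole sequence $\rho$. Every term of $\rho$ is then used at least once and at most finitely often.

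(b) Choose $0<c<1$ with $|\rho(j+1)|\ge c|\rho(j)|$ for all $j$. If $0<y<|\rho(1)|$, the first term of $\rho$ with modulus at most $y$ has modulus at least $cy$. Put $y_m=\min(w(2^m),|\rho(1)|)$. We can thus choose a term $t(m,p)$ of $\rho$ with
$$
c\,(c/2)^py_m\le|t(m,p)|\le(c/2)^py_m .
$$
For $p<p'$ this gives $|t(m,p)-t(m,p')|\ge(c/2)^{p+1}y_m$. Since $y_m=w(2^m)$ for large $m$, condition $(\mathrm H_k)$ follows from (3) by condensation. At the indices not covered by (8), use any sufficiently small terms of $\rho$. ∎

**Remark (a simpler formula on the whole line).** Suppose (3) holds for all $k$. Algebraic polynomials are dense in measure on each bounded interval, so in Proposition 10 each $G^{(r)}$ may be taken to be an algebraic polynomial, of unrestricted degree. Proposition 8 then applies with $q=1$. It uses only indices with $q(|n|)=1$, for which $p(|n|)=\ell(|n|)$. So on $\mathbb R$ one may replace $p(n)$ by $\ell(n)$ in (2). For example,
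$$
\lambda(0)=0,\qquad\lambda(\pm n)=\pm\Big(n+\frac1{\ell(n)\lfloor\log_2(2n)\rfloor}\Big)\quad(n\ge1)
$$
is a Menshov spectrum for $\mathbb R$.
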